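# Exact Solution and Uniform Scaling of the Maximal Growth Rate in the Rosensweig Instability at Arbitrary Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fastest growing mode of the Rosensweig instability is determined for every depth, viscosity and supercritical induction. A convexity property of the full dispersion relation is proved. It implies that the growth rate has a single maximum and that the selected wave number increases strictly with the induction. Both quantities are obtained in closed parametric form. One crossover function, with an error bound independent of viscosity and depth, replaces the known expansions and fits of the growth rate near the onset. At any finite depth the wave number starts linearly instead of quadratically, and a small viscosity raises it above its inviscid value.

## Introduction

The flat surface of a magnetic fluid loses its stability when a normal induction exceeds a threshold [1]. After a sudden increase of the field, the first pattern to appear is governed by the mode that grows fastest [2]. Its growth rate $\omega_m$ and wave number $q_m$ are therefore the central predictions of the linear theory.

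The dispersion relation is known for any viscosity and depth [3–5], but it is implicit. Its four limits (thick or thin, viscous or inertial) were worked out in [5], following the treatment of the electric analogue [6]. Thin viscous films were studied further in [7]. Between these limits, $\omega_m$ and $q_m$ were computed numerically, and their increase with the field was observed [2].

For an infinitely deep layer, Lange [8] expanded both quantities to third order in the supercritical induction $\hat B$, for $\hat B<\nu^2/6$, where $\nu$ is the scaled viscosity. Larger inductions were described by fits with fluid-dependent coefficients. Later work included a nonlinear magnetization [9] and carried the expansion to fifth order [10]. The numerical data in [8, 10] also show that $q_m$, unlike $\omega_m$, needs ever deeper layers to reach its limiting value as the viscosity grows. These works contain neither an exact expression for the maximum at general parameters nor a proof that it is unique.

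This letter supplies both and derives scaling laws with controlled errors. The variational formulation used for this purpose is familiar from the Rayleigh–Taylor problem [11–13]. The new ingredient is the convexity in the wave number of the hydrodynamic part of the dispersion relation.

## System

An incompressible Newtonian magnetic fluid of density $\rho$, surface tension $\sigma$ and depth $0<h\le\infty$ rests on a rigid nonmagnetic bottom. Lengths are measured in units of $(\sigma/\rho g)^{1/2}$ and times in units of $(\sigma/\rho g^3)^{1/4}$. The kinematic viscosity $\nu>0$ is scaled accordingly. The control parameter is $b=(B/B_{c,\infty})^2=(1+\hat B)^2$, where $B_{c,\infty}$ is the threshold at infinite depth.

For disturbances proportional to $\exp(\omega t+i\mathbf q\cdot\mathbf r)$, set
$$y=qh,\qquad x=\frac{\omega}{\nu q^2},\qquad s=\sqrt{1+x}.$$
The dispersion relation, eq. (1) of [8], can be rearranged as
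$$Y(q,\omega)=S(q).\tag{1}$$
The static part is
$$S=2b\lambda(qh)-q-\frac1q,\qquad \lambda(y)=\frac{1-re^{-2\alpha y}}{1-r^2e^{-2\alpha y}} .\tag{2}$$
The hydrodynamic part is $Y=\nu^2q^2\Phi(y,x)=\nu\omega F(y,x)$, with $F=\Phi/x$ and
$$\Phi=(s^2+1)^2\coth y-4s\coth sy+\tau^2\,(s\coth sy-\coth y),\tag{3}$$
$$\tau=\frac{(s^2+1)/\sinh y-2s/\sinh sy}{s\coth sy-\coth y}.\tag{4}$$
For $h=\infty$ one has $\lambda=1$, $\tau=0$ and $\Phi=P(s):=(s^2+1)^2-4s$.

A linear magnetization with relative permeability $\mu_r$ corresponds to $r=(\mu_r-1)/(\mu_r+1)$ and $\alpha=1$. The relation for a nonlinear magnetization, eqs. (3.1) and (3.2) of [10], has the same form with field-dependent $b$, $r$ and $\alpha$. Any $0\le r<1$ and $\alpha>0$ are therefore admitted. Variations of $b$ are taken at fixed $r$ and $\alpha$, which is no restriction for a linear law or for $h=\infty$.

One has $1-\lambda=\sum_{n\ge1}c_ne^{-2n\alpha y}$, where $c_n=(1-r)r^{2n-1}$ and $\sum c_n<1/2$. Together with $(t+\frac14)e^{-t}\le e^{-3/4}<\frac12$, this gives
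$$\tfrac12<\lambda\le1,\qquad \lambda'\ge0,\qquad \lambda''\le0,\qquad 0\le\kappa:=y\lambda'/\lambda\le\tfrac14 .\tag{5}$$
Hence $S$ is strictly concave. It is positive on a bounded interval, the unstable band, exactly when $b$ exceeds a threshold $b_c<2$.

At the threshold the band shrinks to a point $q_c$. There $\kappa$ takes the value $\kappa_c=(q_c^2-1)/(q_c^2+1)$, so that $1\le q_c^2\le5/3$. From now on $\delta=b/b_c-1>0$. With $S_c$ denoting $S$ at the threshold,
$$S=(1+\delta)S_c+\delta\,(q+1/q),\qquad S_c\le0,\qquad S_c(q_c)=S_c'(q_c)=0 .\tag{6}$$

## Analysis and Results

**Variational form.** Let $h$ be finite and $\xi=q(z+h)$. The normalized vertical velocity $W(\xi)$ solves
$$(\partial_\xi^2-1)(\partial_\xi^2-s^2)W=0,\qquad W(0)=W'(0)=0,\qquad W(y)=1,\qquad W''(y)=-1 .$$
The balance of normal stress is eq. (1) with $F=(x+3)W'(y)-W'''(y)$. Solving for $\Omega=W''-W$ gives
$$\Omega=\frac{\tau\sinh s(y-\xi)-2\sinh s\xi}{\sinh sy}\tag{7}$$
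and reproduces eqs. (3) and (4). Thus $\tau$ is the shear at the bottom, and it is positive for $x\ge0$.

Integration by parts shows that $W$ is the minimizer in
$$F=\min_V\{xK[V]+D[V]\},\quad K[V]=\int_0^y(V'^2+V^2),\quad D[V]=\int_0^y\big[4V'^2+(V''+V)^2\big],\tag{8}$$
taken over $V(0)=V'(0)=0$, $V(y)=1$.

For a complex mode the same integration yields $\omega^2K/q^2+\nu\omega D=S|W(y)|^2$, with squared moduli in $K$ and $D$. The imaginary part shows that growing modes have real $\omega$. Since $Y$ increases from $0$ to $\infty$ with $\omega$, there is one growth rate $\omega(q)>0$ for each $q$ in the band and none outside it.

Equation (8), and differentiation of eq. (3), give
$$F_x=K[W],\qquad F_y=-\tau^2,\qquad F_0(y):=F(y,0)=\frac{2(\cosh^2y+y^2)}{\sinh y\cosh y-y}.\tag{9}$$

**Dependence of $F$ on $x$.** Put $V_0=\sinh\xi/\sinh y$, $m=K[V_0]=\coth y$ and $U=W-V_0$. The function $V_0$ is $K$-orthogonal to every function vanishing at both ends. Hence $F_x=m+K[U]$.

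Let $\dot W=\partial_xW$ and $J=xK[\dot W]+D[\dot W]$. Differentiating the Euler–Lagrange equation of (8) and testing with $\dot W$ gives $J=-K(U,\dot W)$ and $F_{xx}=-2J$. The Cauchy–Schwarz inequality yields $J^2\le K[U]\,J/x$, that is, $xJ\le F_x-m$.

Next, eq. (7) implies $\Omega\ge-2V_0$, so
$$W'(y)=m+\int_0^y\Omega V_0\ \ge\ m-2\int_0^yV_0^2=\frac{y}{\sinh^2y}>0 .\tag{10}$$
Because $D[W]=\int\Omega^2+4W'(y)$, it follows that $\int\Omega^2<F_0$ at $x=0$. From $U''-U=\Omega$ and Wirtinger's inequality,
$$K[U]\le \frac{y^2}{y^2+\pi^2}\int_0^y\Omega^2 .$$
The bounds $\cosh^2y\ge2y^2$ and $\sinh 2y\ge2y(1+2y^2/3)$ give $F_0\le3m(3+2y^2)/(2y^2)$. Thus $K[U]<3m$ at $x=0$, and also for $x>0$ since $F_{xx}\le0$. Altogether,
$$m\le F_x<4m,\qquad 0\le-xF_{xx}\le2(F_x-m).\tag{11}$$
For $h=\infty$ these inequalities follow directly, with $m=1$, from $F=x+4-4/(s+1)$.

**The shear at the bottom.** Introduce $u=y^2$, $a=xy^2$ and
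$$\varphi(u)=\sqrt u\coth\sqrt u=1+2\sum_{n\ge1}\frac{u}{u+n^2\pi^2},\qquad f=y\coth y .$$
Equation (4) becomes
$$\tau=\frac{1+2\eta/x}{yQ\sinh y},\qquad Q=\int_0^1\varphi'(u+ta)\,dt,\qquad \eta=1-\frac{s\sinh y}{\sinh sy}.\tag{12}$$
The product formula for $\sinh$ gives $\eta=1-\prod(1-a_n)$ with $a_n=a/(u+a+n^2\pi^2)$. Therefore $0<\eta<1$ and
$$\eta\le\sum a_n\le\frac{x(f-1)}2,\qquad w:=\frac{2\eta}{x+2\eta}\le1-\frac1f .\tag{13}$$

The series for $\varphi$ shows $\varphi'>0>\varphi''$. Moreover $\sqrt u\,\varphi'(u)$ increases, because $2y\varphi'(y^2)=\coth y-y/\sinh^2y$ has the derivative $2(f-1)/\sinh^2y>0$. Hence $u\varphi''\ge-\varphi'/2$.

Now apply $L=u\partial_u-a\partial_a=\frac12(y\partial_y-4x\partial_x)$. Each $La_n$ is negative, so $L\eta<0$. Furthermore,
$$LQ=\int_0^1(u-ta)\varphi''(u+ta)\,dt\ \ge\int_0^1(u+ta)\varphi''(u+ta)\,dt\ \ge-\frac Q2 .$$
With $Lx=-2x$ and $L\ln(y\sinh y)=(1+f)/2$, eqs. (12) and (13) give
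$$L\ln\tau\le2w-\frac f2\le-\frac{(f-2)^2}{2f}\le0 .\tag{14}$$

**Three properties of $Y$.** First, the chain rule and eqs. (9), (11) and (14) give
$$\frac{q^2Y_{qq}}{\nu\omega}=-4y\tau L\tau+6xF_x+4x^2F_{xx}\ \ge\ 2x(4m-F_x)>0 .\tag{15}$$
Thus $Y$ is strictly convex in $q$.

Second, the logarithmic slope of $Y$ is an elementary function of $y$ and $x$, and it satisfies
$$0<\theta(y,x):=-\frac{qY_q}{Y}=\frac{y\tau^2+2xF_x}{F}<3 .\tag{16}$$
For the upper bound, write eq. (8) in the variable $z$, with $v(z)=V(\xi)$:
$$q^3Y=\min_v\int_{-h}^0\Big\{\omega^2(v'^2+q^2v^2)+\nu\omega\big[4q^2v'^2+(v''+q^2v)^2\big]\Big\}dz .$$
Its derivative with respect to $q^2$ is
$$\omega^2\int v^2+2\nu\omega\Big[\int(v'^2+q^2v^2)+v'(0)\Big],$$
which is positive by eq. (10). For $h=\infty$, concavity of $F$ gives $\theta<2$.

Third,
$$Y_{q\omega}<0 .\tag{17}$$
To see this, write $Y_q=-\nu^2qH$ with $H=xy\tau^2+2x^2F_x$. One has $x\eta_x=(1-\eta)\sum a_n\ge(1-\eta)\eta$ and $Q_x<0$. Hence $x\tau_x/\tau\ge-w\eta$, and eq. (11) gives
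$$H_x\ge4xm-y\tau^2(2w\eta-1).$$
Only the case $2w\eta>1$ needs attention. Then $w>1/2$, so $x<2$ and $f>2$. This forces $y>3/2$ and $f<y+1/6$. By eq. (13),
$$2w\eta-1<\eta(2w-1)\le\frac{x(f-1)(f-2)}{2f}.$$
For $y>3/2$ one has $2y\varphi'(u)>3/4$. Since $Q\ge\varphi'(u+a)\ge\varphi'(u)/s$,
$$\tau<\frac{8sf}{3\sinh y}.\tag{18}$$
Using $s^2<3$ and $(f-1)(f-2)<(y-\frac43)^2$, one obtains
$$\frac{y\tau^2(2w\eta-1)}{4xm}<\frac83\left[\frac{y\,(y-4/3)}{\sinh y}\right]^2<\frac83\cdot\frac9{25}<1 .$$
The second inequality follows from
$$\frac{\sinh y}{y}\ge1+\frac{y^2}6+\frac{y^4}{120}\ge\frac{13}{40}+\frac{19y^2}{60}>\frac53\Big(y-\frac43\Big).$$
Thus $H_x>0$, which proves eq. (17).

**Uniqueness and exact solution.** At a stationary point of $\omega(q)$, eq. (1) gives $Y_q=S'$ and
$$Y_\omega\,\omega''=S''-Y_{qq}<0 .$$
Every stationary point is therefore a nondegenerate maximum. Since $\omega$ vanishes at the ends of the band, *there is exactly one stationary point $q_m$, for every depth, viscosity and supercritical field.* By the implicit function theorem it depends analytically on the parameters.

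Differentiation with respect to $b$ gives $d\omega_m/db=2\lambda/Y_\omega>0$ and
$$(Y_{qq}-S'')\frac{dq_m}{db}=\frac{\partial S'}{\partial b}-Y_{q\omega}\frac{d\omega_m}{db}>0,$$
by eqs. (5) and (17). Hence *both $\omega_m$ and $q_m$ increase strictly with the field.*

The condition for the maximum is
$$qS'+\theta S=0 .\tag{19}$$
It implies $S'(q_m)<0\le S'(q_c)$, so $q_m>q_c\ge1$. At given $y$ and $x$, eq. (19) is the quadratic equation
$$(1+\theta)q^2-2\beta q+\theta-1=0,\qquad \beta=b\lambda(\theta+\kappa).$$
The product of its roots is less than one, so $q_m$ is the larger root. This yields the exact solution
$$\boxed{\begin{aligned}q_m&=\frac{\beta+\sqrt{\beta^2+1-\theta^2}}{1+\theta},& h&=\frac y{q_m},\\ \nu^2&=\frac{2b\lambda-q_m-1/q_m}{q_m^2\,\Phi},& \omega_m&=\nu q_m^2x .\end{aligned}}\tag{20}$$
For given $b$, each pair $y,x>0$ that makes $q_m$ real and $\nu^2$ positive gives the global maximum for the resulting $h$ and $\nu$. Conversely, each unstable layer of finite depth arises from exactly one such pair.

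**A scaling law for all parameters.** Let $q_*$ maximize the log-concave function $q^3S$ on the band. It does not depend on $\nu$. Equations (16) and (19) give $qS'+3S>0$ at $q_m$, and hence $q_c<q_m<q_*$.

The tangent to $S$ at $q_*$ gives $S(q)\le S(q_*)(4-3q/q_*)$. Since $Y$ decreases with $q$, one has $Y(q_*,\omega_m)\le S(q_m)$. As $Y/\omega$ increases with $\omega$, it follows that
$$\omega(q_*)\le\omega_m\le(4-3q_c/q_*)\,\omega(q_*).\tag{21}$$

The equation for $q_*$ is $4q_*+2/q_*=2b\lambda(3+\kappa)$, so $b/2<q_*<13b/8$. Equation (6) and the tangent bound at $q_c$ give $S(q_*)\ge\delta/2$. Also $S\le2\lambda(b-b_c)<4\delta$.

Write $\asymp$ when a ratio lies between two positive numerical constants. Then $F_0\asymp1+y^{-3}$, $m\asymp1+y^{-1}$ and, by eq. (11), $F\asymp F_0+mx$. Solving eq. (1) at $q_*$ gives
$$\frac1{\omega_m}\asymp\frac{\nu}{\delta}\Big[1+\frac1{(bh)^3}\Big]+\frac1{b\sqrt\delta}\Big[1+\frac1{bh}\Big]^{1/2}.\tag{22}$$
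The constants are independent of $\nu,h,b,r$ and $\alpha$. The four limits of [5] are contained in this law, which also holds everywhere between them.

**Crossover near the onset.** Let $\delta\le1/2$, $p=q/q_c\ge1$ and $\gamma=q_c^2-1\le2/3$. Bounding $\lambda$ by its tangent at $q_c$, and $\lambda'$ by its value there, gives
$$q_c(qS'+3S)\le\delta(6+4\gamma p)-(p-1)(4-2/p).$$
At $p=1+5\delta$ the right-hand side is at most $\delta(8p/3+10/p-14)$, which is negative for $1\le p\le7/2$. Therefore $q_m<q_*<q_c(1+5\delta)$.

Define $X>0$ by
$$\Phi(q_ch,X)=(q_c^{-1}+q_c^{-3})\,\frac{\delta}{\nu^2},\tag{23}$$
so that $\omega(q_c)=\nu q_c^2X$. With $p=q_m/q_c$, eq. (16) and the concavity of $S$ give
$$Y(q_c,\omega_m)\le p^3S(q_m)\le p^3[1+\kappa_c(p-1)]\,S(q_c)\le p^4S(q_c).$$
Consequently
$$\boxed{\ \nu q_c^2X\le\omega_m\le(1+5\delta)^4\,\nu q_c^2X\ }\tag{24}$$
for every viscosity and depth. For a given layer, $\omega_m/\nu$ is thus a function of the single variable $\delta/\nu^2$, up to a relative error $O(\delta)$.

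The wave number follows from eq. (19). Fix $h$, $r$ and $\alpha$. The values of $y$ and $x$ at the maximum differ from $q_ch$ and $X$ by factors $1+O(\delta)$, and so does the value of $\theta$. For finite $h$ this holds because $\theta$ is smooth and positive in $y$ and $1/s$ on $0\le1/s\le1$. For $h=\infty$ it follows from eq. (26) below.

By eq. (6), $S(q_m)=S(q_c)[1+O(\delta)]$. Expanding $S'$ about $q_c$ then gives, uniformly in $\nu$,
$$q_m-q_c=\frac{1+q_c^{-2}}{|S_c''(q_c)|}\,\big[\theta(q_ch,X)+\kappa_c\big]\,\delta\,[1+O(\delta)] .\tag{25}$$

**Infinite depth.** Here $b_c=q_c=1$ and
$$\theta(s)=2-\frac{4(2s^2-s+1)}{s(s^3+s^2+3s-1)} .\tag{26}$$
This function rises from $0$ to $2$ for $s>1$, since its derivative has the sign of $4s^5-s^4+2s^3+2s^2+6s-1$. The solution (20) needs only the parameter $s>1$:
$$q_m=\frac{b\theta+\sqrt{1+(b^2-1)\theta^2}}{1+\theta},\quad \nu^2=\frac{2b-q_m-1/q_m}{q_m^2P(s)},\quad \omega_m=\nu q_m^2(s^2-1).\tag{27}$$
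By uniqueness, $s\mapsto\nu$ is one-to-one. It is continuous and diverges as $s\to1$, so it decreases. Equation (19) reads $\theta=(q_m-1/q_m)/(2b-q_m-1/q_m)$, so $q_m$ increases with $\theta$. Hence $q_m$ decreases strictly with the viscosity, from the inviscid value $(2b+\sqrt{4b^2-3})/3$ to $1$.

Equations (24) and (25) become $\omega_m\simeq\nu X$ and $q_m-1\simeq\delta\theta$, with $P(\sqrt{1+X})=2\zeta$ and $\zeta=\delta/\nu^2$. For small $\zeta$,
$$X=\zeta-\tfrac34\zeta^2+\tfrac54\zeta^3+\dots,\qquad \theta=\tfrac32\zeta-\tfrac{11}4\zeta^2+\dots$$
With $\delta\simeq2\hat B$, these reproduce the terms of the expansions in [8] that dominate at small $\nu$.

The critical points of $P$ solve $s^3+s=1$, and there $P=s^2-3s+1$. The real root gives $P\approx-0.5814$, the point of critical damping [14]. The complex roots give $|P|>4$. The branch through $s=1$ reaches the real root along the real axis. The series for $X$ therefore has the radius of convergence $\zeta\approx0.2907$. For small $\nu$ this is $\hat B\approx0.145\,\nu^2$, slightly below the bound $\nu^2/6$ used in [8, 10].

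For large $\zeta$ one has $X=\sqrt{2\zeta}-2+O(\zeta^{-1/4})$ and $\theta=2-8/X+O(X^{-3/2})$. In the range $\nu^2\ll\hat B\ll1$ this gives
$$\omega_m=2\sqrt{\hat B}\,\Big[1-\frac{\nu}{\sqrt{\hat B}}+O(\epsilon)\Big],\qquad q_m-1=4\hat B\,\Big[1-\frac{2\nu}{\sqrt{\hat B}}+O(\epsilon)\Big],\tag{28}$$
where $\epsilon=\hat B+(\nu^2/\hat B)^{3/4}$. The negative square-root term in the fits of $q_m$ thus has an asymptotic counterpart, $-8\nu\sqrt{\hat B}$. The fitted coefficients themselves are effective values for the chosen interval.

At fixed $\nu$, eq. (19) can also be written as
$$(s^2-1)^2+\frac{2(s-1)^2}{s}=\frac{q_m^2-1}{2\nu^2q_m^3}.\tag{29}$$
The left-hand side increases with $s$, and $q_m$ runs from $1$ to $\infty$ as the field grows. The Reynolds number $x$ of the fastest mode is therefore largest exactly at $q_m=\sqrt3$, whatever the viscosity.

At stronger fields the mode returns to the viscous regime. Equation (29) gives $3\nu^2x^2q_m\to1$, and eq. (1) then yields $\omega_m\sim b/\nu$ and $q_m\sim(\sqrt3\,b/\nu)^{2/3}$. Such high-field power laws have been discussed for liquid metals [15] and are not claimed as new.

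**Effects of the bottom.** At finite depth $\theta$ does not vanish at $x=0$:
$$\theta(y,0)=\frac{2y^3\cosh^2y}{(\sinh y\cosh y-y)(\cosh^2y+y^2)}>0 .\tag{30}$$
By eq. (25), *$q_m-q_c$ starts linearly in $\delta$ at every finite depth, with a slope independent of the viscosity.* The quadratic onset found in [8] is special to $h=\infty$.

For large $h$ and $\alpha=1$ the slope is asymptotic to $8h^3e^{-2h}$. Comparison with the deep-layer term $3\delta^2/2\nu^2$ gives the estimate $h^3e^{-2h}\ll\delta/\nu^2$ as a condition for seeing the quadratic law. The required depth grows logarithmically with $\nu$. In contrast, eqs. (9) and (18) show that the bottom changes $F$ by a relative amount $O(y^2e^{-2y})$, uniformly in $\nu$. This accounts for the different sensitivities of $q_m$ and $\omega_m$ reported in [8, 10].

The bottom also reverses the effect of a small viscosity. Fix $b>b_c$ and a finite $h$. The function $\Phi/x^2$ is smooth in $1/s$ and equals $\coth y+(s\sinh^2y)^{-1}+O(s^{-2})$. Hence, smoothly in $q$ and $\sqrt\nu$,
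$$\omega(q)=\omega_i(q)-\sqrt{\nu\omega_i(q)}\;\frac{q}{\sinh2qh}+O(\nu),\qquad \omega_i^2=q^2S\tanh qh .$$
The inviscid rate $\omega_i$ has a nondegenerate maximum at some $q_i$, because $q^{-2}\coth qh$ is convex. The implicit function theorem and the uniqueness of $q_m$ give
$$q_m=q_i+\left.\frac{\sqrt{\nu\omega_i}}{\omega_i''}\,\frac{d}{dq}\frac{q}{\sinh2qh}\right|_{q_i}+O(\nu).\tag{31}$$
Both $\omega_i''$ and the last derivative are negative. A small viscosity therefore shortens the selected wavelength at any finite depth, whereas it lengthens it at infinite depth.

## Conclusion

Within the linear theory of a laterally unbounded Newtonian layer, the fastest growing wave number is unique and increases strictly with the field. The maximum is given exactly by eq. (20), or by eq. (27) for a deep layer. Equation (22) fixes the scaling of $\omega_m$ throughout the parameter space. Near the onset, eqs. (24) and (25) describe the whole transition from viscous to inertial growth, with errors uniform in the viscosity and without fit parameters.

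Two predictions lend themselves to experiments in which the viscosity is tuned by temperature, as in [10]. At fixed scaled depth and permeability, the data for $\omega_m/\nu$ near the onset should collapse onto one curve when plotted against $\delta/\nu^2$. In a layer about one capillary length deep, $q_m$ should leave $q_c$ linearly, with an initial slope that is the same for all viscosities.
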